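\documentclass{amsart}
\usepackage{youngtab,tikz,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Open Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fyt}{f^{\mathrm{YT}}}
\newcommand{\fw}{f^{\mathrm{web}}}
\newcommand{\dyt}{D^{\mathrm{YT}}}
\newcommand{\dw}{D^{\mathrm{web}}}

\title[The Robinson--Schensted Correspondence for $A_2$-webs]
{A Short Proof of the Robinson--Schensted Correspondence for $A_2$-webs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We revisit the theorem of Housley, Russell, and Tymoczko that
Khovanov--Kuperberg's bijection sends each reduced $\mathfrak{sl}_3$-web to
the only standard tableau of shape $[n,n,n]$ sharing its \emph{generalized
$\tau$-invariant}. The original argument inverts the bijection by means of
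$M$-diagrams and then examines ten local configurations.

We give a proof that needs neither a description of the inverse nor a list of
configurations. It rests on an observation about distances in the dual graph:
attaching an $H$ beside a fork changes at most one term in the sequence of
boundary depths.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof that the classical bijection between reduced
webs and three-row rectangular tableaux is determined by the action of the
symmetric group on webs.

Kuperberg introduced webs as a graphical calculus for the invariant tensors of
$\mathfrak{sl}_3$ and proved that the reduced webs form a basis \cite{K}.
Khovanov and Kuperberg matched reduced webs with dominant lattice paths
\cite{KK}. For webs with $3n$ boundary sources these paths are the standard
tableaux of shape $[n,n,n]$, and Petersen--Pylyavskyy--Rhoades showed how to
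read the tableau from the \emph{depths} of the faces along the boundary
\cite{PPR}.

Vogan's generalized $\tau$-invariant \cite{V} is built from two ingredients: a
descent set, called the \emph{$\tau$-invariant}, and moves $f_{i,j}$ that trade
a descent $i$ for a neighboring descent $j$. It records the descent sets met
along all sequences of moves. The Robinson--Schensted insertion tableau of a
permutation is the only tableau that shares its generalized $\tau$-invariant.
Housley, Russell, and Tymoczko defined both ingredients for webs and proved that
Khovanov--Kuperberg's bijection has the same characterization
\cite[Theorem 8.11]{HRT}. That result is Theorem \ref{main} below.

Their proof and ours establish the same three facts:
\begin{enumerate}
\item[I.] generalized $\tau$-invariants distinguish tableaux;
\item[II.] the bijection preserves $\tau$-invariants; and
\item[III.] the bijection commutes with the moves.
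\end{enumerate}
Fact I is classical. In \cite{HRT}, Facts II and III depend on Tymoczko's theory
of $M$-diagrams, namely on her theorems that $M$-diagrams invert the bijection
and that depth can be computed by counting their arcs
\cite[Theorem 4.9 and Lemma 4.5]{T}. Fact III is then checked on eight
three-letter subwords, which give rise to ten local $M$-diagrams. The harder
half of Fact II can alternatively be drawn from the confluence of
Khovanov--Kuperberg's growth rules, as in the proof of \cite[Lemma 3.1]{PPR}.

We never construct a web from a tableau. For Fact II, rotation and a count
reduce the harder half to the first two boundary vertices (Lemma \ref{tau}). For
Fact III, we note that of two webs related by a move, one is always obtained
from the other by attaching an $H$ beside a fork (Lemma \ref{webmove}). This
changes at most one boundary depth (Lemma \ref{onedepth}). The two tableaux
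therefore differ by a simple transposition, and their descent sets identify it
as the move.

Only two results about webs are quoted, and both are needed to state the
theorem: reduced webs form a basis, and the depth rule is a bijection. The
definitions, the plan I--III, the square computation in Lemma \ref{webmove}, and
the easy half of Lemma \ref{tau} follow \cite{HRT}, as does the idea of
comparing depths before and after a move; we prove everything that we use from
that paper. Depth is treated as distance in the dual graph in \cite{T,RT}. Our
contributions are Lemma \ref{onedepth}, its use in both directions of a move,
and the count in Lemma \ref{tau}. We do not revisit the separate result that the
web and Kazhdan--Lusztig bases differ \cite[Theorem 10.1]{HRT}.

Since the argument uses so little about the interior of a web, it suggests the
following question.

\begin{question}
Does the bijection between $\mathfrak{sl}_4$ basis webs and four-row tableaux in
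\cite{GPPSS} have a similar characterization, with a similarly local proof?
\end{question}

\section{\texorpdfstring{Tableaux and Their Generalized $\tau$-invariants}
{Tableaux and Their Generalized tau-invariants}}\label{tableaux}

In this section we define generalized $\tau$-invariants and show that they
distinguish tableaux of shape $[n,n,n]$. The material is classical. The moves
are the elementary dual equivalences of Haiman \cite{H}, Lemma \ref{connected}
is proved by the usual induction on corners, and Theorem \ref{separate} is a
case of a theorem of Vogan \cite{V}, deduced as in \cite[Section 2]{HRT}.

Let $s_k$ be the transposition of $k$ and $k+1$. We write $\tau$-invariants as
sets of indices $k$ rather than sets of transpositions $s_k$. Throughout the
paper, $i$ and $j$ are indices with $|i-j|=1$.

\begin{definition}\label{gentau}
Consider a family of objects $x$, each with a set of indices $\tau(x)$. Put
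\[
D_{i,j}=\{x : i\in\tau(x),\ j\notin\tau(x)\}
\]
and suppose we are given maps $f_{i,j}\colon D_{i,j}\to D_{j,i}$, called
\emph{moves}. Let $x$ and $y$ belong to two such families, possibly the same
one. Write $x\approx_0y$ if $\tau(x)=\tau(y)$. Write $x\approx_my$ if
$x\approx_{m-1}y$ and $f_{i,j}(x)\approx_{m-1}f_{i,j}(y)$ whenever both sides
are defined. The objects have the same \emph{generalized $\tau$-invariant},
written $\tau_g(x)=\tau_g(y)$, if $x\approx_my$ for all $m$.
\end{definition}

Thus $\tau_g(x)=\tau_g(y)$ means that the same sequences of moves apply to $x$
and $y$, and that each sequence leads to two objects with equal
$\tau$-invariants.

For a standard tableau $T$, let $\tau(T)$ be the set of $k$ such that $k+1$ is
in a lower row than $k$. Let $s_k\cdot T$ be the filling obtained by exchanging
these two entries. The first lemma defines the moves on tableaux.

\begin{lemma}\label{tabmove}
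If $T\in\dyt_{i,j}$, then $\dyt_{j,i}$ contains exactly one of the fillings
$s_i\cdot T$ and $s_j\cdot T$. Call it $\fyt_{i,j}(T)$. The maps $\fyt_{i,j}$
and $\fyt_{j,i}$ are mutually inverse.
\end{lemma}

\begin{proof}
Write $\{i,j\}=\{k-1,k\}$. Read the rows from left to right, starting with the
bottom row, so that $m\in\tau(T)$ if and only if $m+1$ is read before $m$. Then
$\tau(T)$ contains exactly one of $i,j$ if and only if $k$ is read first or last
among $k-1,k,k+1$. Exchanging $k$ with the letter read second destroys this
property. Exchanging the first and last letters reverses the order of all three,
so the result is in $\dyt_{j,i}$ provided it is standard.

The first and last letters are consecutive integers $m$ and $m+1$, in some
order. Their exchange is standard unless their boxes share a side. If the boxes
were side by side, nothing would be read between them. If $m$ were directly
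above $m+1$, each letter read between them would lie to the right of $m+1$ or to
the left of $m$, and so would be greater than $m+2$ or less than $m-1$. Both are
impossible, since $m-1$ or $m+2$ is read between them. Finally, repeating the
exchange restores $T$.
\end{proof}

\begin{lemma}\label{connected}
Any two standard tableaux of the same shape are joined by a sequence of moves.
\end{lemma}

\begin{proof}
Induct on the number $m$ of boxes. Two tableaux with $m$ in the same corner are
joined, by induction. So it suffices, given corners in rows $r<r'$, to find one
move that carries $m$ from one to the other. Removing both corners leaves a
shape whose row $r$ is longer than its row $r'$, and which therefore has a
corner in some row $t$ with $r\le t<r'$. Take a standard tableau with $m-2$ in
that corner, $m-1$ at the end of row $r'$, and $m$ at the end of row $r$. It
lies in $\dyt_{m-2,m-1}$, and exchanging $m-1$ and $m$ gives a tableau in
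$\dyt_{m-1,m-2}$. This is the required move.
\end{proof}

\begin{theorem}[Vogan]\label{separate}
Standard tableaux $T,T'$ of shape $[n,n,n]$ with $\tau_g(T)=\tau_g(T')$ are
equal.
\end{theorem}

\begin{proof}
Some sequence of moves takes $T$ to the tableau $R$ filled in order, row by row.
The same sequence takes $T'$ to a tableau $R'$ with $\tau(R')=\{n,2n\}$. This
forces $1,\dots,n$ to fill the top row of $R'$, and then $n+1,\dots,2n$ to fill
the middle row. Hence $R'=R$, and $T'=T$ because moves are invertible.
\end{proof}

\section{\texorpdfstring{The Symmetric Group Action on $\mathfrak{sl}_3$-webs}
{The Symmetric Group Action on sl3-webs}}\label{webs}

We now recall webs and the moves that the symmetric group induces on them. The
point of this section is that every move attaches or removes a single $H$.

A \emph{web} is a directed graph embedded in the upper half-plane, up to
isotopy, with univalent sources $1,\dots,3n$ from left to right on the boundary
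line. Every other vertex is a trivalent source or sink, and circles without
vertices are allowed. A face is \emph{internal} if it does not touch the
boundary line. A web is \emph{reduced} if it has no circle and no internal face
is a bigon or a square. By Euler's formula, every component of a reduced web
reaches the boundary. A \emph{tripod} is a single sink joined to three boundary
vertices. We write $F_k$ for the face above the boundary segment from $k$ to
$k+1$, and $F_0=F_{3n}$ for the infinite face. The faces $F_k$ need not be
distinct.

Linear combinations of webs are taken modulo three local relations. A circle
equals $3$. A bigon equals $-2$ times a single strand. A square equals the sum
of the two webs obtained by erasing a pair of opposite sides and smoothing the
corners. The reduced webs form a basis of the quotient \cite{K}. The group
$S_{3n}$ acts on it by
\begin{equation}\label{action}
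s_k\cdot W=W+H_kW
\end{equation}
(see \cite[Section 6]{HRT}). Here $H_kW$ is obtained by \emph{attaching an $H$
at $k$}: merge the boundary vertices $k$ and $k+1$ into an internal source, join
it to a new sink below, and join this sink to new boundary vertices $k$ and
$k+1$.

\begin{definition}
A web has a \emph{fork} at $k$ if its boundary vertices $k$ and $k+1$ have a
common neighbor. For a reduced web $W$, let $\tau(W)$ be the set of $k$ at which
$W$ has a fork.
\end{definition}

This defines the sets $\dw_{i,j}$ of reduced webs. The next lemma defines the
moves.

\begin{lemma}\label{webmove}
If $W\in\dw_{i,j}$, then exactly one element $W'$ of $\dw_{j,i}$ occurs in the
expansion of $s_j\cdot W$ in reduced webs. Call it $\fw_{i,j}(W)$. It satisfies
\[
W'=H_jW\qquad\text{or}\qquad W=H_iW'.
\]
\end{lemma}

\begin{proof}
By reflection we may assume $j=i+1$. Since $W\notin\dw_{j,i}$, only the term
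$H_jW$ in \eqref{action} matters. This web has a fork at $j$ and none at $i$, so
we are done if it is reduced.

Suppose it is not. The only face that can have become internal is $F_j$, closed
off by the new source $u$. It is not a bigon, because $W$ has no fork at $j$. So
it is a square $uxyz$, where $x$ and $z$ are the neighbors of $j$ and $j+1$ in
$W$; see Figure \ref{square}. The vertex $x$ is also the neighbor of $i$. Hence
$W=H_iV$, where $V$ is obtained by deleting $x$ and $y$ and running the other
two edges at $y$ down to $i$ and $i+1$. The web $V$ is reduced, since its
internal faces are internal faces of $W$. It has a fork at $j$, with common
neighbor $z$. It has no fork at $i$, since $H_iV$ has no bigon. Thus
$V\in\dw_{j,i}$.

The square relation gives $H_jW=V+O$, where $O$ has a tripod on $i,i+1,i+2$.
Reducing $O$ never touches the tripod, so every resulting web has forks at both
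$i$ and $j$. Therefore $W'=V$.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=.75]
\begin{scope}
\draw[gray] (-.3,0)--(2.3,0);
\draw[thick] (0,0)--(.5,1.2)--(1,0) (.5,1.2)--(.5,1.9)--(1.5,1.9)--(2,0)
  (.5,1.9)--(0,2.5) (1.5,1.9)--(2,2.5);
\node at (.2,1.2) {$x$}; \node at (.2,1.8) {$y$}; \node at (1.8,1.8) {$z$};
\node at (1,-.5) {$W=H_iV$};
\end{scope}
\begin{scope}[xshift=4.6cm]
\draw[gray] (-.3,0)--(2.3,0);
\draw[thick] (0,0)--(.5,1.2)--(.5,1.9)--(1.5,1.9)--(1.5,.9)--(.5,1.2)
  (1.5,.9)--(1.5,.4) (1,0)--(1.5,.4)--(2,0)
  (.5,1.9)--(0,2.5) (1.5,1.9)--(2,2.5);
\node at (.2,1.2) {$x$}; \node at (.2,1.8) {$y$}; \node at (1.8,1.8) {$z$};
\node at (1.8,.9) {$u$};
\node at (1,-.5) {$H_jW$}; \node at (2.9,1.2) {$=$};
\end{scope}
\begin{scope}[xshift=8.4cm]
\draw[gray] (-.3,0)--(2.3,0);
\draw[thick] (0,0)--(0,2.5) (1,0)--(1.5,.6)--(2,0) (1.5,.6)--(2,2.5);
\node at (1,-.5) {$V$}; \node at (2.9,1.2) {$+$};
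\end{scope}
\begin{scope}[xshift=12.2cm]
\draw[gray] (-.3,0)--(2.3,0);
\draw[thick] (0,0)--(1,.8)--(2,0) (1,0)--(1,.8)
  (0,2.5) to[out=-60,in=240] (2,2.5);
\node at (1,-.5) {$O$};
\end{scope}
\end{tikzpicture}
\caption{The square case, near the boundary vertices $i,i+1,i+2$.}
\label{square}
\end{figure}

\section{\texorpdfstring{Khovanov--Kuperberg's Bijection and $\tau$-invariants}
{Khovanov-Kuperberg's Bijection and tau-invariants}}\label{bijection}

In this section we state the bijection and prove that it turns forks into
descents.

The \emph{dual graph} of a web has the faces as its vertices, two faces being
adjacent when they share an edge of the web. The \emph{depth} $\delta(F)$ of a
face is its distance from the infinite face in this graph. The \emph{boundary
depths} of $W$ are the numbers $d_k=d_k(W)=\delta(F_k)$ for $0\le k\le 3n$.
Consecutive boundary depths differ by at most one. We use
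\cite[Proposition 1]{KK} in the form given in \cite[Theorem 2.4]{PPR}.

\begin{theorem}[Khovanov--Kuperberg]\label{kk}
Given a reduced web $W$, place $k$ in the top, middle, or bottom row according
as $d_k-d_{k-1}$ is $1$, $0$, or $-1$, and sort each row. This defines a
bijection $\varphi$ from reduced webs with $3n$ boundary sources to standard
tableaux of shape $[n,n,n]$.
\end{theorem}

\begin{lemma}\label{tau}
Every reduced web $W$ satisfies $\tau(W)=\tau(\varphi(W))$.
\end{lemma}

\begin{proof}
Let $X_k$ be the set of reduced webs with $k\in\tau(W)$, and let $Y_k$ be the
set of those with $k\in\tau(\varphi(W))$. The latter condition says that
$d_{k+1}-d_k<d_k-d_{k-1}$. We show that $X_k\subseteq Y_k$, that $X_1=Y_1$, and
that neither $|X_k|$ nor $|Y_k|$ depends on $k$. Together these give $X_k=Y_k$.

Suppose $W$ has a fork at $k$. The only neighbors of $F_k$ are $F_{k-1}$ and
$F_{k+1}$, which meet along the third edge of the fork. Hence
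\[
2d_k=2+2\min(d_{k-1},d_{k+1})>d_{k-1}+d_{k+1},
\]
and $X_k\subseteq Y_k$.

Next suppose $W\in Y_1$. Then $2$ is in the middle row, so $d_2=1$. There is
therefore a simple arc that starts on the boundary to the left of $1$, ends on
the boundary between $2$ and $3$, and crosses $W$ exactly once. The part of $W$
under the arc has three ends, and those at $1$ and $2$ point inward. Each
internal vertex emits or absorbs three edges, so the numbers of inward and
outward ends are congruent modulo $3$. Thus the third end also points inward,
and this part is a reduced web with three boundary sources. By Theorem \ref{kk}
for $n=1$, the tripod is the only such web. Hence $W\in X_1$.

Finally, draw the webs in a disk. Rotation by one step permutes the reduced webs
and carries $X_k$ onto $X_{k+1}$, so $|X_k|=|X_{k+1}|$. Theorem \ref{kk} and
Lemma \ref{tabmove} give
\[
|Y_k|-|Y_{k+1}|=|\dyt_{k,k+1}|-|\dyt_{k+1,k}|=0,
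\]
where we count tableaux of shape $[n,n,n]$.
\end{proof}

\section{The Robinson--Schensted Analogue}\label{analogue}

It remains to compare the moves on webs with the moves on tableaux. The
following lemma takes the place of the case analysis in
\cite[Lemma 8.10]{HRT}.

\begin{lemma}\label{onedepth}
Let $W$ be a reduced web with a fork at $i$, and let $j=i\pm1$. There is an
index $k\in\{i,j\}$ such that $d_m(H_jW)=d_m(W)$ for all $m\ne k$.
\end{lemma}

\begin{figure}[ht]
\begin{tikzpicture}[scale=.95]
\begin{scope}
\draw[gray] (-.6,0)--(2.7,0);
\draw[thick] (0,0)--(.5,1.6)--(1,0) (.5,1.6)--(.5,2.3) (2,0)--(2,2.3);
\node at (-.25,1.2) {$A$}; \node at (.5,.4) {$B$};
\node at (1.35,1.2) {$C$}; \node at (2.45,1.2) {$D$};
\node at (1,-.4) {$W$};
\end{scope}
\draw[thick,->] (3.3,1.1)--(4.1,1.1);
\begin{scope}[xshift=5.3cm]
\draw[gray] (-.6,0)--(2.7,0);
\draw[thick] (0,0)--(.5,1.6)--(1.5,1.2)--(2,2.3) (.5,1.6)--(.5,2.3)
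  (1.5,1.2)--(1.5,.75) (1,0)--(1.5,.75)--(2,0);
\node at (-.25,1.2) {$A$}; \node at (.8,.8) {$B$};
\node at (1.15,1.9) {$C$}; \node at (2.3,1.1) {$D$};
\node at (1.5,.25) {$E$};
\node at (1,-.4) {$H_jW$};
\end{scope}
\end{tikzpicture}
\caption{Attaching an $H$ beside a fork, for $j=i+1$. Reflect the picture for
$j=i-1$.}\label{faces}
\end{figure}

\begin{proof}
Let $A,B,C,D$ be consecutive faces along the boundary with $B=F_i$ and $C=F_j$,
as in Figure \ref{faces}. (We allow $A=D$.) In the dual graph of $W$, the only
neighbors of $B$ are $A$ and $C$, and $C$ is adjacent to both $A$ and $D$.
Attaching the $H$ adds an edge $BD$ and a vertex $E$ adjacent to $B$ and $D$.
The face $E$ replaces $C$ at position $j$ of the boundary.

A path that enters $\{B,E\}$ and leaves again spends at least two steps in going
from one of $A,C,D$ to one of $A,C,D$. It could do as well in $W$ by way of $C$.
So every face of $W$ other than $B$ keeps its depth, and only $d_i$ and $d_j$
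can change. Their old and new values are
\begin{align*}
d_i&=1+\min\bigl(\delta(A),\delta(C)\bigr), & d_j&=\delta(C),\\
d_i'&=1+\min\bigl(\delta(A),\delta(C),\delta(D)\bigr), &
d_j'&=1+\min\bigl(d_i',\delta(D)\bigr).
\end{align*}
If $d_i'\ne d_i$, then $d_i'=1+\delta(D)$ and $\delta(D)<\delta(C)$. Since $C$
and $D$ are adjacent, it follows that $d_j'=1+\delta(D)=\delta(C)=d_j$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[Housley--Russell--Tymoczko]\label{main}
Let $W$ be a reduced web with $3n$ boundary sources. A standard tableau $T$ of
shape $[n,n,n]$ satisfies $\tau_g(T)=\tau_g(W)$ if and only if $T=\varphi(W)$.
\end{theorem}

\begin{proof}
We first show that $\varphi$ commutes with the moves. Let $W\in\dw_{i,j}$ and
$W'=\fw_{i,j}(W)$. By Lemma \ref{tau} we have $\varphi(W)\in\dyt_{i,j}$ and
$\varphi(W')\in\dyt_{j,i}$. In particular these tableaux are different.

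The web $W$ has a fork at $i$, the web $W'$ has a fork at $j$, and by Lemma
\ref{webmove} either $W'=H_jW$ or $W=H_iW'$. Apply Lemma \ref{onedepth} to $W$
in the first case, and to $W'$ with $i$ and $j$ interchanged in the second. The
boundary depths of $W$ and $W'$ then agree except at one index $k\in\{i,j\}$. So
each entry other than $k$ and $k+1$ lies in the same row of both tableaux. As
the tableaux are different and have the same shape, the entries $k$ and $k+1$
trade rows. Thus $\varphi(W')=s_k\cdot\varphi(W)$, and the uniqueness in Lemma
\ref{tabmove} gives
\begin{equation}\label{commute}
\varphi\bigl(\fw_{i,j}(W)\bigr)=\fyt_{i,j}\bigl(\varphi(W)\bigr).
\end{equation}

Lemma \ref{tau} says that $W\approx_0\varphi(W)$ for every reduced web $W$. By
\eqref{commute} and induction, $W\approx_m\varphi(W)$ for every $W$ and $m$.
Hence $\tau_g(W)=\tau_g(\varphi(W))$. By Theorem \ref{separate}, no other
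tableau of shape $[n,n,n]$ has this generalized $\tau$-invariant.
\end{proof}

\section{Examples}\label{examples}

Both alternatives in Lemma \ref{onedepth} occur already for $n=2$. Let $W_1$
consist of tripods on $\{1,2,3\}$ and $\{4,5,6\}$, and let $W_2$ consist of
tripods on $\{1,2,6\}$ and $\{3,4,5\}$. Let $W_3$ consist of forks at $1$, $3$,
and $5$ joined to a central source. Then $W_3=H_3W_1=H_5W_2$. Figure \ref{table}
lists the data of these webs.

\begin{figure}[ht]
\begin{tabular}{|c|c|c|c|}
\hline
Web & $d_0,\dots,d_6$ & Tableau & $\tau$\\
\hline
\rule[-22pt]{0pt}{50pt}$W_1$ & $0,1,1,0,1,1,0$ &
\raisebox{-16pt}{\young(14,25,36)} & $\{1,2,4,5\}$\\
\hline
\rule[-22pt]{0pt}{50pt}$W_2$ & $0,1,1,2,2,1,0$ &
\raisebox{-16pt}{\young(13,24,56)} & $\{1,3,4\}$\\
\hline
\rule[-22pt]{0pt}{50pt}$W_3$ & $0,1,1,2,1,1,0$ &
\raisebox{-16pt}{\young(13,25,46)} & $\{1,3,5\}$\\
\hline
\end{tabular}
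\caption{Boundary depths, tableaux, and $\tau$-invariants of three webs.}
\label{table}
\end{figure}

\subsection{The depth changes under the new \texorpdfstring{$H$}{H}}
The move $\fw_{2,3}(W_1)=W_3$ attaches an $H$ at $3$. Only $d_3$ changes, and
the entries $3$ and $4$ trade rows.

\subsection{The depth changes under the old fork}
The move $\fw_{4,5}(W_2)=W_3$ attaches an $H$ at $5$. This makes $F_4$ adjacent
to the infinite face. Only $d_4$ changes, and the entries $4$ and $5$ trade
rows. The reverse move $\fw_{5,4}(W_3)=W_2$ falls under the square case of Lemma
\ref{webmove} and needs no separate computation of depths.

\begin{thebibliography}{99}

\bibitem{GPPSS}
C.~Gaetz, O.~Pechenik, S.~Pfannerer, J.~Striker, and J.~P. Swanson,
\emph{Rotation-invariant web bases from hourglass plabic graphs},
arXiv:2306.12501.

\bibitem{H}
M.~D. Haiman, \emph{Dual equivalence with applications, including a conjecture
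of Proctor}, Discrete Math. \textbf{99} (1992), 79--113.

\bibitem{HRT}
M.~Housley, H.~M. Russell, and J.~Tymoczko, \emph{The Robinson--Schensted
correspondence and $A_2$-web bases}, J. Algebraic Combin. \textbf{42} (2015),
293--329. Statement numbers refer to arXiv:1307.6487.

\bibitem{KK}
M.~Khovanov and G.~Kuperberg, \emph{Web bases for $\mathrm{sl}(3)$ are not dual
canonical}, Pacific J. Math. \textbf{188} (1999), 129--153.

\bibitem{K}
G.~Kuperberg, \emph{Spiders for rank $2$ Lie algebras}, Comm. Math. Phys.
\textbf{180} (1996), 109--151.

\bibitem{PPR}
T.~K. Petersen, P.~Pylyavskyy, and B.~Rhoades, \emph{Promotion and cyclic
sieving via webs}, J. Algebraic Combin. \textbf{30} (2009), 19--41;
arXiv:0804.3375.

\bibitem{RT}
H.~M. Russell and J.~Tymoczko, \emph{The transition matrix between the Specht
and $\mathfrak{sl}_3$ web bases is unitriangular with respect to shadow
containment}, arXiv:2006.09491.

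\bibitem{T}
J.~Tymoczko, \emph{A simple bijection between standard $3\times n$ tableaux and
irreducible webs for $\mathfrak{sl}_3$}, J. Algebraic Combin. \textbf{35}
(2012), 611--632; arXiv:1005.4724.

\bibitem{V}
D.~A. Vogan, Jr., \emph{A generalized $\tau$-invariant for the primitive
spectrum of a semisimple Lie algebra}, Math. Ann. \textbf{242} (1979), 209--224.

\end{thebibliography}

\end{document}
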